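\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\def\reals{\mathbb{R}}
\def\maximize{\mathop{\rm maximize}\limits}
\def\st{\mathop{\rm subject\ to}}
\def\dom{\mathop{\rm dom}\nolimits}
\def\ovr{\mathop{\rm over}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Sharp convergence rates in double auction markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper determines how fast repeated double auctions approach efficiency in Pennanen's model of nonstrategic bidding, where the known bound on the consumer surplus after $t$ auctions is $O(1/t)$. Under conditions weaker than those used there to obtain Pareto efficiency, we show that the surplus decays geometrically. If the agents have bounded risk aversion in the numeraire, the decay is doubly exponential, and we find the exact worst case for every $t$. It does not depend on the number of agents or assets. Without the condition that makes equilibria Pareto efficient, the optimal rate is $o(1/t)$. We also show that the allocations themselves may fail to converge, even when every auction has a unique outcome, and we give conditions under which they do converge.
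\end{abstract}

\section{Introduction}

Laboratory double auctions typically come close to efficiency within a few rounds, as has been known since Smith~\cite{smi62}. Pennanen~\cite{pen} gave an explanation in the setting of an exchange economy with concave utilities. In his model, the agents bid their indifference prices in a sealed bid auction, trade at the clearing price and then bid again from their new positions. His main result \cite[Theorem~16]{pen} says that, under a recession condition and a growth condition, the total consumer surplus $CS(x^t)$ of the $t$th allocation $x^t$ is $O(1/t)$. Under a further condition on the domains of the utilities, all cluster points of $(x^t)$ are Pareto efficient. We know of no better bound for this model. It is, however, far from the behavior seen in the computations of \cite{pen}, where $17$ auctions reduce the surplus by four orders of magnitude.

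This paper finds the true rates. Under the conditions that give Pareto efficiency in \cite{pen}, the surplus and the utilities converge geometrically (Theorem~\ref{thm:main}). The number of auctions needed to bring the surplus below $\varepsilon$ is thus $O(\log(1/\varepsilon))$ instead of $O(1/\varepsilon)$. No smoothness or strict concavity is needed. The growth condition can be omitted when the utilities are continuous on their domains or when there are only two assets. The domain condition can be weakened so as to cover strictly increasing utilities on the nonnegative orthant.

Smoothness in the direction of the numeraire alone gives more. For continuous utilities, differentiability in that direction makes the convergence superlinear (Theorem~\ref{thm:super}). If the absolute risk aversion in that direction is at most $A$, then
\[
CS(x^{t+1})\le CS(x^t)-\frac{1-\exp(-A\,CS(x^t))}{A}\le\frac A2\,CS(x^t)^2
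\]
from the first auction on (Theorem~\ref{thm:explicit}), so $O(\log\log(1/\varepsilon))$ auctions suffice. There is an economy where the first inequality is an equality for all $t$.

One might hope for geometric convergence without the domain condition, for convergence without any growth condition, or for convergence of the whole sequence $(x^t)$. All three are false. Without the domain condition, the auction can mimic Euclid's algorithm, and the best general rate is $o(1/t)$ (Theorem~\ref{thm:slow}). Without the growth condition, the surplus in a three-asset economy may stay bounded away from zero. Even under all the assumptions of \cite{pen}, the allocations may oscillate forever (Theorem~\ref{thm:fail}). In the proofs of these theorems, every auction has a unique outcome, so no tie-breaking rule would help. The allocations do converge for strictly convex preferences, and for piecewise linear utilities when the exchange minimizes the traded volume (Corollary~\ref{cor:alloc}).

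Much of the related work on trading out of equilibrium concerns bilateral exchange; see e.g.\ Feldman~\cite{fel73} and Fl{\aa}m~\cite{fla13}. Deride, Jofr\'e and Rockafellar~\cite{djr} review that literature, including Fl{\aa}m's auction schemes, and stress the difference between cluster points and limits. They obtain a limit for their bilateral process under second order conditions on the utilities. Assadi, Khanna, Li and Vohra~\cite{aklv} bound the convergence time of an oral double auction for indivisible goods. Several of our tools are borrowed. Indifference prices are benefit functions in the sense of Luenberger~\cite{lue92}, and the duality in Section~\ref{sec:model} is standard in that theory. Deriving a geometric rate from a descent inequality and an error bound follows Luo and Tseng~\cite{lt93}. The superlinear rates are analogous to those of Dinkelbach's method in fractional programming; see \cite{sch76}. Building a concave function around a prescribed nonconvergent sequence is in the spirit of Bolte and Pauwels~\cite{bp22}.

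Section~\ref{sec:model} recalls the model. Section~\ref{sec:one} estimates the surplus left by a single auction and derives the explicit rates. Section~\ref{sec:conv} contains the general convergence theorem. Sections~\ref{sec:slow} and~\ref{sec:fail} give the counterexamples, and Section~\ref{sec:cd} returns to the Cobb-Douglas economies of \cite{pen}.

\section{Repeated double auctions}\label{sec:model}

Let $I$ be a finite set of agents, $J$ a finite set of assets and $g\in\reals^J$ the {\em numeraire portfolio}. Agent $i$ has a utility function $u_i:\reals^J\to\reals\cup\{-\infty\}$ and an endowment $x_i^0$ in $\dom u_i:=\{u_i>-\infty\}$. We write $u(x)=(u_i(x_i))_{i\in I}$ and compare vectors componentwise. An allocation $x$ is {\em feasible} if $\sum_ix_i=e:=\sum_ix_i^0$, and {\em individually rational} if $u(x)\ge u(x^0)$. A feasible $x$ is {\em Pareto efficient} if every feasible $x'$ with $u(x')\ge u(x)$ has $u(x')=u(x)$.

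Assumptions~\ref{a:g}--\ref{a:growth} below are those of \cite{pen}. We follow the numbering of its arXiv version. Only the first one is in force throughout.

\begin{assumption}\label{a:g}
Each $u_i$ is concave and upper semicontinuous, and $u_i(x_i+rg)>u_i(x_i)$ whenever $x_i\in\dom u_i$ and $r>0$.
\end{assumption}

At a feasible and individually rational allocation $x$, agent $i$ bids her {\em indifference price}
\[
D_i(d):=\sup\{r\in\reals\mid u_i(x_i+d-rg)\ge u_i(x_i)\}
\]
for each $d\in\reals^J$. By Assumption~\ref{a:g}, $D_i(0)=0$ and the supremum is attained unless it is $-\infty$. A price $p\in\reals^J$ and trades $d_i$ {\em clear the market} if $\sum_id_i=0$ and each $d_i$ maximizes $D_i(d)-p\cdot d$. The allocation given by
\[
x_i^+=x_i+d_i-(p\cdot d_i)g
\]
is then called an {\em outcome} of the auction at $x$. The {\em consumer surplus} $CS(x)$ is the supremum of $\sum_iD_i(d_i)$ subject to $\sum_id_i=0$. By \cite[Lemma~9]{pen}, it is also the optimum value of
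\begin{equation}\label{p}\tag{$P_x$}
\begin{aligned}
&\maximize\quad & & r\quad\ovr\ r\in\reals,\ w\in\reals^{I\times J}\\
&\st\quad & & \sum_{i\in I}w_i+rg=e,\quad u(w)\ge u(x).
\end{aligned}
\end{equation}
Multiplying the first constraint by any $p$ with $p\cdot g=1$ gives
\begin{equation}\label{dual}
CS(x)\le\sum_{i\in I}\sup\{p\cdot(x_i-y)\mid u_i(y)\ge u_i(x_i)\}.
\end{equation}

The remaining assumptions of \cite{pen} are as follows. Here $u_i^\infty$ is the recession function of $u_i$, so $u_i^\infty(d)\ge0$ means that $u_i$ is nondecreasing in the direction $d$.

\begin{assumption}\label{a:slater}
In each auction, $\sup\{\sum_iD_i(d_i)\mid\sum_id_i=d\}$ is finite for all $d$ near the origin.
\end{assumption}

\begin{assumption}\label{a:rec}
If $\sum_id_i=0$ and $u_i^\infty(d_i)\ge0$ for all $i$, then $d_i=0$ for all $i$.
\end{assumption}

\begin{assumption}\label{a:dom}
If $u_i(x_i)>u_i(x_i')>-\infty$, then $x_i-\varepsilon g\in\dom u_i$ for some $\varepsilon>0$.
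\end{assumption}

\begin{assumption}\label{a:growth}
For each $i$ and $r>0$, there is a $\delta_i>0$ such that $u_i(x_i+rg)\ge u_i(x_i)+\delta_ir$ whenever $|x_i|\le r$.
\end{assumption}

Assumptions~\ref{a:g}--\ref{a:rec} guarantee that outcomes exist \cite[Theorems~4 and~10]{pen}. From now on, $(x^t)_{t\ge0}$ is any sequence where $x^{t+1}$ is an outcome of the auction at $x^t$. By \cite[Theorem~16]{pen}, Assumptions~\ref{a:g}, \ref{a:rec} and \ref{a:growth} imply $CS(x^t)=O(1/t)$, and the cluster points are Pareto efficient if Assumption~\ref{a:dom} holds too.

Note that Assumption~\ref{a:slater} holds if, in each auction, there is a clearing price $p$ and some $D_i$ is finite everywhere. Indeed, the supremum then lies between $D_i(d)$ and $CS(x)+p\cdot d$. This covers all the two-agent economies constructed below.

It is convenient to describe outcomes in terms of expenditure minimization.

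\begin{lemma}\label{lem:out}
An allocation $x^+$ is an outcome at $x$ with price $p$ if and only if $p\cdot g=1$ and there exist $w\in\reals^{I\times J}$ and $r\in\reals$ such that
\begin{enumerate}
\item[(a)] $w_i$ minimizes $p\cdot y$ subject to $u_i(y)\ge u_i(x_i)$, for each $i$,
\item[(b)] $\sum_iw_i+rg=e$,
\item[(c)] $x_i^+=w_i+s_ig$, where $s_i:=p\cdot(x_i-w_i)$.
\end{enumerate}
In that case, $s_i\ge0$, $\sum_is_i=r=CS(x)$ and $u(x^+)\ge u(w)\ge u(x)$. Moreover, every solution of \eqref{p} satisfies (a) and (b) with the same $p$.
\end{lemma}

\begin{proof}
The substitution $y=x_i+d-rg$ gives
\[
\sup_d\{D_i(d)-p\cdot d\}=\sup_{r,y}\{r(1-p\cdot g)+p\cdot(x_i-y)\mid u_i(y)\ge u_i(x_i)\}.
\]
If $p$ and $d_i$ clear the market, the left side is finite, so $p\cdot g=1$. The right side is then attained at $w_i:=x_i+d_i-D_i(d_i)g$, and (a)--(c) follow. Conversely, assume $p\cdot g=1$ and (a)--(c). Multiplying (b) by $p$ gives $r=\sum_is_i$. The trades $d_i:=x_i^+-x_i$ thus add up to zero. They satisfy $p\cdot d_i=0$ and $D_i(d_i)\ge s_i$, while the right side above equals $s_i$. Hence they clear the market, with outcome $x^+$.

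By (a), $s_i\ge0$, which gives the inequalities between the utilities. By \eqref{dual}, $CS(x)\le\sum_is_i=r$, so $(r,w)$ solves \eqref{p}. Any other solution $(r,w')$ has $p\cdot w_i'\ge p\cdot w_i$ for all $i$ and $\sum_iw_i'=\sum_iw_i$, so $p\cdot w_i'=p\cdot w_i$ for all $i$.
\end{proof}

An auction thus moves each agent to a cheapest portfolio $w_i$ that is as good as her current one, and pays her the saving $s_i$ in the numeraire. We write $w^t$ and $s^t$ for these quantities in the auction at $x^t$. Since $u(x^t)$ is nondecreasing, $CS(x^t)$ is nonincreasing. All $x^t$ and $w^t$ therefore belong to the closed convex set
\[
W:=\Big\{w\;\Big|\;u(w)\ge u(x^0),\ \sum_{i\in I}w_i+rg=e\text{ for some }r\in[0,CS(x^0)]\Big\}.
\]
Its recession cone consists of the $d$ with $\sum_id_i=0$ and $u_i^\infty(d_i)\ge0$, so $W$ is compact under Assumption~\ref{a:rec}; see \cite[Theorems~8.4 and~8.7]{roc70}. We denote the projection of $W$ on the $i$th component by $W_i$.

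\section{Surplus left by a single auction}\label{sec:one}

Any surplus that survives an auction is due to the savings being paid in the numeraire, which the agents might prefer to spend on other assets. The next lemma quantifies this in terms of the marginal utility
\[
\lambda_i(y):=\lim_{\tau\searrow0}\frac{u_i(y)-u_i(y-\tau g)}{\tau}\in(0,\infty],\qquad y\in\dom u_i.
\]
Division by $\infty$ gives zero.

\begin{lemma}\label{lem:step}
In the notation of Lemma~\ref{lem:out},
\[
CS(x^+)\le CS(x)-\sum_{i\in I}\frac{u_i(w_i+s_ig)-u_i(w_i)}{\lambda_i(w_i)}.
\]
\end{lemma}

\begin{proof}
Fix $i$ and let $\gamma:=u_i(x_i^+)-u_i(w_i)\ge0$ and $\lambda:=\lambda_i(w_i)$. We claim that
\begin{equation}\label{claim}
u_i(y)\ge u_i(x_i^+)\implies p\cdot y\ge p\cdot w_i+\gamma/\lambda.
\end{equation}
If $\gamma/\lambda=0$, this follows from Lemma~\ref{lem:out}(a). Otherwise, let $0<\rho<\gamma/\lambda$ and
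\[
y_\tau:=\frac{1}{1+\tau}(w_i-\tau\rho g)+\frac{\tau}{1+\tau}y.
\]
By concavity, for small $\tau>0$,
\[
u_i(y_\tau)\ge u_i(w_i)+\frac{\tau(\gamma-\rho\lambda)+o(\tau)}{1+\tau}\ge u_i(w_i)\ge u_i(x_i).
\]
Lemma~\ref{lem:out}(a) gives $p\cdot y_\tau\ge p\cdot w_i$, i.e.\ $p\cdot y\ge p\cdot w_i+\rho$. This proves \eqref{claim}.

Now apply \eqref{dual} to the new allocation $x^+$ with the old price $p$. Since $p\cdot x_i^+=p\cdot w_i+s_i$, the $i$th term is at most $s_i-\gamma/\lambda$. It remains to recall that $\sum_is_i=CS(x)$.
\end{proof}

The bound involves the utilities only along lines parallel to $g$. Kinks and constraints in the other directions play no role in the following, and neither does Assumption~\ref{a:rec}.

\begin{theorem}\label{thm:explicit}
For $i\in I$ and $y\in W_i$, let $f_{i,y}(s):=u_i(y+sg)$.
\begin{enumerate}
\item[(a)] Let $\kappa\in(0,1]$. If $\lambda_i(y)<\infty$ and $f_{i,y}(s)-f_{i,y}(0)\ge\kappa\lambda_i(y)s$ for all $i$, $y\in W_i$ and $s\in[0,CS(x^0)]$, then
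\[
CS(x^{t+1})\le(1-\kappa)CS(x^t)\quad\forall t\ge0.
\]
\item[(b)] Let $A>0$. If every $f_{i,y}$ is finite and twice differentiable around $[0,CS(x^0)]$ with $-f_{i,y}''\le Af_{i,y}'$ on that interval, then
\begin{equation}\label{quad}
CS(x^{t+1})\le CS(x^t)-\frac{1-\exp(-A\,CS(x^t))}{A}\le\frac A2CS(x^t)^2\quad\forall t\ge0.
\end{equation}
In particular, with $t_0:=\lceil2A\,CS(x^0)\rceil$,
\[
CS(x^{t_0+k})\le\frac2A\,2^{-2^k}\quad\forall k\ge0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is immediate from Lemma~\ref{lem:step}. In (b), the function $\exp(As)f_{i,y}'(s)$ is nondecreasing on $[0,CS(x^0)]$, so there
\[
f_{i,y}(s)-f_{i,y}(0)\ge\lambda_i(y)\varphi(s),\qquad\varphi(s):=\frac{1-\exp(-As)}{A}.
\]
Since $\varphi$ is concave with $\varphi(0)=0$, we have $\sum_i\varphi(s_i^t)\ge\varphi(CS(x^t))$. Lemma~\ref{lem:step} and the inequality $s-\varphi(s)\le As^2/2$ give \eqref{quad}. As long as $\xi_t:=A\,CS(x^t)$ exceeds $1$, it drops by more than $1/2$ in each auction, so $\xi_{t_0}\le1$. The last claim now follows from $\xi_{t+1}/2\le(\xi_t/2)^2$.
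\end{proof}

Quasilinear utilities satisfy (a) with $\kappa=1$, and a single auction then suffices. Neither part of the theorem can be improved.

\begin{example}[Worst cases]\label{ex:sharp}
Let $f:\reals\to\reals$ be concave and strictly increasing, with $f(0)=0$ and $f(m)<m$ for $m\ne0$. Take $g=(1,0)$ and
\[
u_1(m,y)=f(m)+y,\qquad u_2(m,y)=m+y.
\]
Assumptions~\ref{a:g}--\ref{a:growth} hold; for Assumption~\ref{a:rec}, note that $f^\infty(m)<m$ for $m\ne0$. Let $x_1=(m,y)$ with $m>0$. In Lemma~\ref{lem:out}, the second agent forces $p=(1,1)$ and $s_2=0$. Hence $w_1=(0,y+f(m))$, and $CS(x)=s_1=m-f(m)$ becomes the new cash position of the first agent. It follows that
\[
CS(x^{t+1})=CS(x^t)-f(CS(x^t))\quad\forall t\ge0,
\]
where $CS(x^0)$ can be any positive number.

With $f(m)=(1-\exp(-Am))/A$, the first inequality in \eqref{quad} is an equality for all $t$. Since $s-f(s)$ is increasing for $s\ge0$, this economy has, at every $t$, the largest surplus compatible with the given $A$ and $CS(x^0)$.

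With $f(m)=\min\{m,\kappa m\}/\theta$, where $0<\kappa<\theta<1$, the condition in Theorem~\ref{thm:explicit}(a) holds and $CS(x^t)=(1-\kappa/\theta)^tCS(x^0)$. Letting $\theta\nearrow1$ shows that the factor $1-\kappa$ is optimal. We also see that every geometric rate occurs under Assumptions~\ref{a:g}--\ref{a:growth}.
\end{example}

\section{Geometric convergence to efficient allocations}\label{sec:conv}

In general, $\lambda_i$ may be unbounded or infinite on $W_i$, and Lemma~\ref{lem:step} may then give nothing. This section uses a different argument, based on weaker forms of Assumptions~\ref{a:growth} and~\ref{a:dom}.

\begin{assumption}\label{a:local}
There is a $\delta>0$ such that $u_i(y+sg)\ge u_i(y)+\delta s$ for all $i\in I$, $y\in W_i$ and $s\in[0,CS(x^0)]$.
\end{assumption}

\begin{lemma}\label{lem:local}
Under Assumption~\ref{a:rec}, each of the following implies Assumption~\ref{a:local}:
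\begin{enumerate}
\item[(a)] Assumption~\ref{a:growth} holds,
\item[(b)] each $u_i$ is continuous relative to $\dom u_i$,
\item[(c)] there are two assets.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r>CS(x^0)$ so that $|y|\le r$ on all the compact sets $W_i$. By concavity, it suffices to show that $u_i(y+rg)-u_i(y)$ has a positive infimum over $y\in W_i$. This is clear in case (a). In general, the difference is positive and $-u_i$ is lower semicontinuous, so it is enough that $y\mapsto u_i(y+rg)$ be lower semicontinuous on $W_i$. This is clear in case (b).

In case (c), choose coordinates in which $g=(1,0)$, and let $y^\nu\to y$ in $W_i$. Passing to a subsequence, we may assume that the second coordinates of $y^\nu$ are monotone. For large $\nu$, we can then write
\[
y^\nu+rg=(1-\theta_\nu)(y+r_\nu g)+\theta_\nu y^1,
\]
where $0\le\theta_\nu\to0$ and $r_\nu\to r$. The function $s\mapsto u_i(y+sg)$ is finite and concave, hence continuous, on $(0,\infty)$. Concavity thus gives $\liminf u_i(y^\nu+rg)\ge u_i(y+rg)$.
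\end{proof}

Condition (b) is automatic when the domains are open or polyhedral; see \cite[Theorems~10.1, 10.2 and~20.5]{roc70}.

The next assumption says that taking back the gains of one agent frees some of the numeraire without hurting the others.

\begin{assumption}\label{a:transfer}
If $x$ is feasible and individually rational and $u_i(x_i)>u_i(x_i^0)$, then there exist $r>0$ and $w$ such that
\[
\sum_{j\in I}w_j+rg=e,\qquad u_i(w_i)\ge u_i(x_i^0),\qquad u_j(w_j)\ge u_j(x_j)\quad\forall j\ne i.
\]
\end{assumption}

\begin{lemma}\label{lem:transfer}
Each of the following implies Assumption~\ref{a:transfer}:
\begin{enumerate}
\item[(a)] Assumption~\ref{a:dom} holds,
\item[(b)] all components of $e$ are positive, and each $u_i$ has domain $\reals^J_+$ and is strictly increasing in every asset.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), concavity gives $u_i(x_i-rg)\ge u_i(x_i^0)$ for small $r>0$, so we can take $w_i=x_i-rg$ and $w_j=x_j$ for $j\ne i$.

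In case (b), $u_i(x_i)>u_i(x_i^0)\ge u_i(0)$, so $x_i\ne0$. Sharing a small fraction of $x_i$ equally among the other agents gives a feasible $x'$ that satisfies all the required utility inequalities strictly. By concavity, they still hold for $(1-\eta)x'$ when $\eta>0$ is small. Choose $r>0$ with $rg\le\eta e$ and give the remainder $\eta e-rg$ to any agent.
\end{proof}

We come to the main result. By the two lemmas, all of it applies under Assumptions~\ref{a:g}, \ref{a:rec}, \ref{a:dom} and~\ref{a:growth}. It also applies under Assumptions~\ref{a:g} and~\ref{a:rec} alone if the domains are open, and under Assumption~\ref{a:g} alone in the economies of Lemma~\ref{lem:transfer}(b). The descent inequality \eqref{descent} comes from the proof of \cite[Theorem~16]{pen}. What is new is the reverse estimate \eqref{eb}.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{a:g}, \ref{a:rec} and~\ref{a:local}, $u(x^t)$ increases to a finite limit $\bar v$, the surpluses are summable and $CS(x^t)=o(1/t)$. Let
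\[
G_t:=\frac1\delta\sum_{i\in I}[\bar v_i-u_i(x_i^t)].
\]
If Assumption~\ref{a:transfer} holds too, then there is a $\kappa\in(0,1)$ such that
\[
\kappa G_t\le CS(x^t)\le G_t\le(1-\kappa)^tG_0\quad\forall t\ge0,
\]
and every feasible $y$ with $u(y)\ge\bar v$ has $u(y)=\bar v$. In particular, the cluster points of $(x^t)$ are individually rational and Pareto efficient.
\end{theorem}

\begin{proof}
The upper semicontinuous function $u_i$ is bounded above on the compact set $W_i$, so $\bar v$ is finite. By Lemma~\ref{lem:out} and Assumption~\ref{a:local},
\[
u_i(x_i^{t+1})\ge u_i(w_i^t)+\delta s_i^t\ge u_i(x_i^t)+\delta s_i^t.
\]
Summing over the agents, we get
\begin{equation}\label{descent}
CS(x^t)\le G_t-G_{t+1}.
\end{equation}
The surpluses are thus summable. Since they are nonincreasing,
\[
t\,CS(x^t)\le2\sum_{k\ge t/2}CS(x^k)\to0.
\]

Now let Assumption~\ref{a:transfer} hold, and let $y$ be feasible with $u(y)\ge\bar v$. We claim that for each $i$ there is a $c_i>0$ such that
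\begin{equation}\label{eb}
u_i(y_i)-u_i(x_i^t)\le c_i\,CS(x^t)\quad\forall t\ge0.
\end{equation}
If $u_i(y_i)=u_i(x_i^0)$, the left side vanishes. Otherwise, let $r>0$ and $w$ be given by Assumption~\ref{a:transfer} for $y$ and $i$. They do not depend on $t$. Put
\[
\theta:=\frac{u_i(y_i)-u_i(x_i^t)}{u_i(y_i)-u_i(x_i^0)}\in[0,1],\qquad w':=(1-\theta)y+\theta w.
\]
By concavity,
\[
u_i(w_i')\ge(1-\theta)u_i(y_i)+\theta u_i(x_i^0)=u_i(x_i^t)
\]
and $u_j(w_j')\ge u_j(y_j)\ge u_j(x_j^t)$ for $j\ne i$. Since $\sum_jw_j'+\theta rg=e$, the pair $(\theta r,w')$ is feasible in $(P_{x^t})$. Thus $CS(x^t)\ge\theta r$, which is \eqref{eb} with $c_i=[u_i(y_i)-u_i(x_i^0)]/r$.

Letting $t\to\infty$ in \eqref{eb} gives $u(y)=\bar v$. Cluster points $\bar x$ exist by compactness. They are feasible, and $u(\bar x)\ge\bar v$ by upper semicontinuity, so they are individually rational and Pareto efficient. Finally, summing \eqref{eb} over $i$ for one such point $y=\bar x$ gives $\kappa G_t\le CS(x^t)$ for any $\kappa\in(0,1)$ with $\kappa\le\delta/\sum_ic_i$. By \eqref{descent}, $G_{t+1}\le(1-\kappa)G_t$.
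\end{proof}

The geometric rates in Example~\ref{ex:sharp} come from a kink in the direction of the numeraire. For continuous utilities, the convergence is faster whenever there is no such kink, or constraint, at the cluster points.

\begin{theorem}\label{thm:super}
Let Assumptions~\ref{a:g} and~\ref{a:rec} hold and let each $u_i$ be continuous relative to its domain. Assume that, for every cluster point $\bar x$ of $(x^t)$ and every $i$, the function $s\mapsto u_i(\bar x_i+sg)$ is finite near $0$ and differentiable at $0$. Then either $CS(x^t)=0$ for some $t$, or
\[
CS(x^{t+1})/CS(x^t)\to0.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:local}, the first part of Theorem~\ref{thm:main} and \eqref{descent} apply. Assume that all the surpluses are positive. By compactness, it suffices to prove the claim along any subsequence on which $x^{t+1}$ converges, say to $\bar x$. Since $s^t\to0$, also $w^t\to\bar x$ along it. By continuity, $u(\bar x)=\bar v$. Let
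\[
\lambda_i:=\lambda_i(\bar x_i),\qquad a_i^t:=\bar v_i-u_i(x_i^t),\qquad H_t:=\sum_{i\in I}a_i^t/\lambda_i,
\]
and fix $\theta\in(0,1)$. Since $a_i^t\to0$, we have, for large $t$,
\[
u_i\big(\bar x_i-\theta(a_i^t/\lambda_i)g\big)\ge\bar v_i-a_i^t=u_i(x_i^t).
\]
Using these portfolios in $(P_{x^t})$ gives $CS(x^t)\ge\theta H_t$.

By differentiability, there is a $\tau>0$ with $u_i(\bar x_i+\tau g)-u_i(\bar x_i)>\theta\lambda_i\tau$ for all $i$. For large $t$ in the subsequence, the same holds with $w_i^t$ in place of $\bar x_i$, and $s_i^t\le\tau$. Concavity then gives $a_i^t-a_i^{t+1}\ge\theta\lambda_is_i^t$. Hence
\[
H_{t+1}\le H_t-\theta\,CS(x^t)\le(1/\theta-\theta)\,CS(x^t).
\]
By \eqref{descent}, $CS(x^{t+1})\le G_{t+1}\le H_{t+1}\max_i\lambda_i/\delta$. The claim follows, as $\theta$ can be taken arbitrarily close to $1$.
\end{proof}

The rates carry over to the allocations in two important cases. The second one includes Leontief utilities. In the two-asset case, it gives bids that are piecewise linear, like those made of finitely many limit orders.

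\begin{corollary}\label{cor:alloc}
Let Assumptions~\ref{a:g} and~\ref{a:rec} hold.
\begin{enumerate}
\item[(a)] If Assumptions~\ref{a:local} and~\ref{a:transfer} hold and all but at most one of the $u_i$ are strictly quasiconcave, then $x^t$ converges to a Pareto efficient $\bar x$. If these $u_i$ are also finite and strongly concave near $\bar x_i$, then $|x^t-\bar x|^2=O(CS(x^t))$.
\item[(b)] If the $u_i$ are polyhedral and $x^{t+1}$ is always an outcome nearest to $x^t$, then $\sum_t|x^{t+1}-x^t|<\infty$ and the limit $\bar x$ satisfies $|x^t-\bar x|=O(G_t)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By Theorem~\ref{thm:main}, $u$ is constant on the convex set of feasible $y$ with $u(y)\ge\bar v$. Strict quasiconcavity and feasibility make this set a singleton $\{\bar x\}$. It contains all the cluster points, so $x^t\to\bar x$. The feasible allocation $y=(x^t+\bar x)/2$ has $u(y)\ge u(x^t)$. If $u_i$ is finite and strongly concave near $\bar x_i$, it is also Lipschitz there, with some constant $L$. There is then a $\sigma>0$ such that
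\[
u_i(y_i)\ge u_i(x_i^t)+\sigma|x_i^t-\bar x_i|^2
\]
for large $t$. Thus $u_i(y_i-rg)\ge u_i(x_i^t)$ for $r=\sigma|x_i^t-\bar x_i|^2/(L|g|)$, so $CS(x^t)\ge r$. The bound for the remaining agent follows from feasibility.

(b) Assumption~\ref{a:local} holds by Lemma~\ref{lem:local}(b). The optimal $w$ in $(P_{x^t})$ are the solutions of
\[
u(w)\ge u(x^t),\qquad\sum_{i\in I}w_i=e-CS(x^t)g.
\]
This is a solvable system of linear inequalities whose matrix does not depend on $t$. By Hoffman's theorem \cite{hof52}, the distance of a point from the solution set is at most a constant, depending only on the matrix, times the largest violation of the inequalities. The point $x^t$ violates only the last equation, by $CS(x^t)g$. There is thus an optimal $w$ with $|w-x^t|\le C\cdot CS(x^t)$, where $C$ is independent of $t$. By Lemma~\ref{lem:out}, $w$ yields an outcome within $(C+|g|)CS(x^t)$ of $x^t$. The claims now follow from \eqref{descent}.
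\end{proof}

\section{Slow convergence}\label{sec:slow}

Without Assumption~\ref{a:transfer}, Theorem~\ref{thm:main} only gives the rate $o(1/t)$. This section shows that nothing better holds. The following example shows the mechanism.

\begin{example}[Euclid's algorithm]\label{ex:euclid}
Let $g=(1,1)$, $e=0$ and
\[
u_1(\xi,\eta)=\begin{cases}\xi&\text{if }\eta\ge0,\\-\infty&\text{otherwise,}\end{cases}
\qquad
u_2(\xi,\eta)=\begin{cases}\eta&\text{if }\xi\ge0,\\-\infty&\text{otherwise.}\end{cases}
\]
Consider the allocation
\begin{equation}\label{state}
x_1=(-a,b),\qquad x_2=(a,-b),\qquad a,b>0.
\end{equation}
If $a>b$, Lemma~\ref{lem:out} applies with $p=(0,1)$, $w_1=(-a,0)$, $w_2=(a-b,-b)$ and $r=s_1=b$. The outcome is \eqref{state} with $(a-b,b)$ in place of $(a,b)$. The case $b>a$ is symmetric. The surplus is thus $\min\{a,b\}$, and the auction subtracts the smaller number from the larger one. A large term in the continued fraction of $a/b$ gives a long run of auctions with constant surplus.
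\end{example}

The auctions in Example~\ref{ex:euclid} have other outcomes as well. The ties can be removed by bending the indifference curves of the second agent.

\begin{theorem}\label{thm:slow}
There are two utility functions on $\reals^2$ and a numeraire satisfying Assumptions~\ref{a:g}, \ref{a:rec} and~\ref{a:growth} with the following property. For every sequence $\varepsilon_t\to0$, there is an initial allocation such that Assumption~\ref{a:slater} holds, every auction has a unique price and a unique outcome, and
\[
CS(x^t)\ge\varepsilon_t/t\quad\text{for infinitely many }t.
\]
\end{theorem}

\begin{proof}
{\em The economy.} Keep $g$, $e$ and $u_1$ from Example~\ref{ex:euclid}. Let
\[
\psi(q):=1+\frac13\sqrt{\frac{q}{1+q}}\quad(q\ge0),\qquad\text{so that}\quad\psi'(q)=\frac{1}{6\sqrt q\,(1+q)^{3/2}}.
\]
The function $\psi$ is increasing and strictly concave, and $h(q):=\psi(q)-q\psi'(q)$ lies in $[1,4/3]$ for $q>0$. Define
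\[
u_2(\xi,\eta):=\inf_{q>0}\frac{\psi'(q)\xi+\eta}{h(q)}.
\]
Both utilities are concave, upper semicontinuous and positively homogeneous. They satisfy $u_i(y+rg)\ge u_i(y)+3r/4$ for $r>0$, and $\{u_i\ge0\}=\reals_+^2$. Assumptions~\ref{a:g}, \ref{a:rec} and~\ref{a:growth} follow. Since $\psi$ is the infimum of its tangents, we have, for $c>0$,
\[
u_2(\xi,\eta)\ge-c\iff\xi\ge0\ \text{ and }\ \eta\ge-c\psi(\xi/c),
\]
and $u_2(cq,-c\psi(q))=-c$ for all $q>0$.

{\em One auction.} The function $q/\psi(q)$ has derivative $h/\psi^2>0$, so
\[
Z(q):=\frac{q+\psi(q)}{\psi(q+\psi(q))}
\]
is an increasing homeomorphism of $[0,\infty)$ onto $[\alpha,\infty)$, where $\alpha:=1/\psi(1)>3/4$. Consider an allocation \eqref{state} with $z:=a/b>\alpha$. Let $q:=Z^{-1}(z)>0$ and $c:=a/(q+\psi(q))$. Then $b=c\psi(a/c)$, so $u_2(x_2)=-c$. Conditions (a) and (b) of Lemma~\ref{lem:out} hold with
\[
p=\frac{(\psi'(q),1)}{1+\psi'(q)},\quad w_1=(-a,0),\quad w_2=(cq,-c\psi(q)),\quad r=c\psi(q).
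\]
Both minimizers in (a) are unique, so \eqref{p} has a unique solution by the last part of the lemma. As $\psi$ is differentiable at $q$, no other $p$ with $p\cdot g=1$ satisfies (a) at $w_2$. The price and the outcome are therefore unique, and $D_1$ is finite everywhere. Since $s_1=b/(1+\psi'(q))$, the outcome is $x_1^+=(-a^+,b^+)=-x_2^+$, where
\[
a^+=a-s_1,\qquad b^+=s_1,\qquad\frac{a^+}{b^+}=T(z):=z-1+z\psi'(Z^{-1}(z)).
\]

{\em The map $T$.} It is continuous on $(\alpha,\infty)$ and tends to $\infty$ at both ends of this interval. Since $Z(q)\le(q+\psi(q))/\psi(q)\le1+q$, we have $Z(q)\psi'(q)\le1/(6\sqrt q)$. With $\beta:=Z(1/9)\le10/9$, this gives
\begin{equation}\label{drift}
z-1\le T(z)\le z-1/2\quad\forall z\ge\beta.
\end{equation}
In particular, $T(\beta)<\alpha$. Hence, for every nonempty compact $K\subset[\alpha,\infty)$, the sets $T^{-1}(K)\cap(\alpha,\beta]$ and $T^{-1}(K)\cap[\beta,\infty)$ are nonempty and compact.

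{\em The initial allocation.} Let $t_1:=0$ and $t_{k+1}:=t_k+2n_k$, where the integer $n_k\ge1$ is so large that
\[
\varepsilon_{t_k+n_k}\le3^{-t_k-3}.
\]
Let $B_t:=(\alpha,\beta]$ if $t$ is one of the $t_k$, and $B_t:=[\beta,\infty)$ otherwise. By the previous paragraph, the sets
\[
\{z\mid T^t(z)\in B_t\text{ for all }t<t_k,\ T^{t_k}(z)\in[\alpha,\beta]\}
\]
are nonempty and compact. They decrease with $k$, so there is a $z_0$ such that $z_t:=T^t(z_0)\in B_t$ for all $t$. Start from \eqref{state} with $a=1$ and $b=1/z_0$. Every $x^t$ is then of the form \eqref{state} with parameters $a_t,b_t$ satisfying $a_t/b_t=z_t>\alpha$.

{\em The surplus.} From $a_t=a_{t+1}+b_{t+1}$ and $CS(x^t)\ge s_1^t=b_{t+1}$, we get
\[
a_{t+1}=\frac{a_t}{1+1/z_{t+1}}\qquad\text{and}\qquad CS(x^t)\ge\frac{a_t}{1+z_{t+1}}.
\]
In particular, $a_t\ge3^{-t}$ for all $t$. Fix $k$ and let $n=n_k$ and $t=t_k+n$. Since $z_{t+n}\in(\alpha,\beta]$, \eqref{drift} gives $z_l\ge n/2$ for $t_k<l\le t$, as well as $1+z_{t+1}\le\beta+n\le3n$. Thus
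\[
a_t\ge(1+2/n)^{-n}a_{t_k}\ge3^{-t_k-2},
\]
and $t\,CS(x^t)\ge a_t/3\ge3^{-t_k-3}\ge\varepsilon_t$.
\end{proof}

\section{Failure of convergence}\label{sec:fail}

The first part of the next theorem shows that the cluster points in Theorem~\ref{thm:main} and in \cite[Theorem~16]{pen} cannot be replaced by a limit. The second part shows that Assumption~\ref{a:local} cannot be dropped, and that Lemma~\ref{lem:local}(c) does not extend to three assets.

\begin{theorem}\label{thm:fail}
There are two-agent economies, in which every auction has a unique price and a unique outcome, of each of the following kinds:
\begin{enumerate}
\item[(a)] there are two assets, the utilities are finite and Assumptions~\ref{a:g}--\ref{a:growth} hold, but $(x^t)$ does not converge;
\item[(b)] there are three assets and Assumptions~\ref{a:g}--\ref{a:dom} hold, but $CS(x^t)>1$ for all $t$.
\end{enumerate}
\end{theorem}

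\begin{proof}
Write portfolios as $(m,y)$, where $m$ is cash and $y$ is in $\reals$ or $\reals^2$. Let $g=(1,0)$ and $u_2(m,y)=m$. In Lemma~\ref{lem:out}, the second agent forces $p=(1,0)$. The outcomes thus move the first agent from $x_1=(M,y')$ to $(M,y)$, where $(m,y)$ is any minimizer of $m$ over $\{u_1\ge u_1(x_1)\}$.

For $k\ge0$, let $a_k:=2^{-k-2}$ and $m_k:=a_k^2-a_k\in(-1/4,0)$. Given points $y_k$ with $|y_k|\le5/4$, define
\[
U(m,y):=\inf_{j\ge0}\frac{m+a_j^2(1-|y-y_j|/10)}{1-2a_j}.
\]
This function is finite and concave, $U(m+r,y)\ge U(m,y)+r$ for $r>0$, and $U(M,y_k)\ge0$ for $M\ge0$. The inequality $U(m,y)\ge-a_k$ is equivalent to
\[
m\ge m_k-(a_j-a_k)^2+a_j^2|y-y_j|/10\quad\forall j\ge0.
\]
The point $(m_k,y_k)$ satisfies this, because $(a_j-a_k)^2\ge a_j^2/4\ge a_j^2|y_k-y_j|/10$ for $j\ne k$. The inequality for $j=k$ then shows that $(m_k,y_k)$ is the unique minimizer of $m$ over $\{U\ge-a_k\}$.

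Suppose that $M\ge0$ and that a function $V$ satisfies Assumption~\ref{a:g} and
\begin{equation}\label{V}
V(m_k,y_k)\ge-a_k,\qquad V(M,y_k)=-a_{k+1}\qquad\forall k\ge0.
\end{equation}
Then $u_1:=\min\{U,V\}$ satisfies Assumption~\ref{a:g} and $u_1(M,y_k)=-a_{k+1}$. Moreover, $(m_{k+1},y_{k+1})$ is the unique minimizer of $m$ over $\{u_1\ge-a_{k+1}\}$. Starting from $x_1^0=(M,y_0)$ and any $x_2^0$, the outcomes are therefore unique, with
\[
x_1^t=(M,y_t),\qquad CS(x^t)=M-m_{t+1}>M.
\]
Assumption~\ref{a:slater} holds since $D_2$ is finite. It remains to choose $M$, $y_k$ and $V$.

(a) Let $M=0$, $y_k=(-1)^k(1+a_k)$ and
\[
V(m,y)=(m+1-|y|)/2.
\]
Then \eqref{V} and Assumptions~\ref{a:dom} and~\ref{a:growth} hold. Since $u_1^\infty(m,y)\ge0$ implies $m\ge|y|$, while $u_2^\infty(-m,-y)\ge0$ implies $m\le0$, Assumption~\ref{a:rec} holds too. The sequence $x_1^t$ has the two cluster points $(0,\pm1)$.

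(b) Let $M=1$ and $y_k=(\cos a_k,\sin a_k)$. Set $V(m,y)=-\infty$ for $|y|>1$ and $V(m,y)=\inf_jV_j(m,y)$ for $|y|\le1$, where
\[
V_j(m,y):=-a_j+\frac{a_{j+1}}{1-m_j}(m-m_j)+\frac{16}{a_j^3}(1-y\cdot y_j).
\]
Clearly, $V$ is concave and upper semicontinuous. We will use the bound $1-\cos a\ge a^2/4$ for $|a|\le1$. For every $y$ in the unit disc, the last term of $V_j$ tends to $\infty$ with $j$. This is clear if $y\ne(1,0)$, and it follows from the bound if $y=(1,0)$. The infimum is thus always attained, so $V$ is finite and strictly increasing in $m$ when $|y|\le1$.

For $j\ne k$, the last term of $V_j(m,y_k)$ is at least $1/a_j\ge4$, so $V_j(m,y_k)>0$ for $m\ge-1/4$. Since $V_k(m_k,y_k)=-a_k$ and $V_k(1,y_k)=-a_{k+1}$, we get \eqref{V}. Assumption~\ref{a:dom} holds since the domains put no restriction on $m$. Assumption~\ref{a:rec} holds since $u_1^\infty(m,y)\ge0$ implies $y=0$ and $m\ge0$.
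\end{proof}

\section{An illustration with Cobb-Douglas utilities}\label{sec:cd}

The computations in \cite[Section~7]{pen} use Cobb-Douglas preferences, strictly positive endowments and a nonzero numeraire $g\ge0$. The auctions depend only on the preferences, so we may take
\[
u_i(x_i)=\sum_{j\in J}\alpha_{i,j}\ln x_{i,j},\qquad\alpha_{i,j}>0,
\]
with the open positive orthant as the domain. Assumptions~\ref{a:g}, \ref{a:rec} and~\ref{a:dom} hold, so each $W_i$ is a compact subset of the open orthant. The function $f(s)=u_i(y+sg)$ satisfies $-f''(s)/f'(s)\le\max_jg_j/y_j$ for $s\ge0$. Theorem~\ref{thm:explicit}(b) thus applies with
\[
A=\max\{g_j/y_j\mid i\in I,\ y\in W_i,\ j\in J\}.
\]
The utilities are continuous and locally strongly concave on their domains, so Corollary~\ref{cor:alloc}(a) applies as well. There are therefore a Pareto efficient $\bar x$ and constants $C>0$ and $\rho\in(0,1)$ such that
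\[
CS(x^t)+|x^t-\bar x|\le C\rho^{2^t}\quad\forall t\ge0.
\]

When the numeraire is cash, Lemma~\ref{lem:step} reads
\[
CS(x^{t+1})\le\sum_{i\in I}\Big[s_i^t-m_i^t\ln\Big(1+\frac{s_i^t}{m_i^t}\Big)\Big],
\]
where $m_i^t$ is the cash component of $w_i^t$. Progress can thus be slow only while much of the surplus goes to agents whose desired cash position is small relative to their share of it. The last five surpluses in \cite[Table~1]{pen} are $0.098$, $0.061$, $0.032$, $0.012$ and $0.002$, and their falling ratios are consistent with the onset of the quadratic phase. The five auctions of \cite[Table~2]{pen} do not yet show that phase, which may start late when $A$ is large.

Two questions remain open. The lower bound in Theorem~\ref{thm:slow} holds along a subsequence. This is enough to rule out any better upper bound, but we do not know how slow a rate can be sustained at all times. Also, the constant $\kappa$ in Theorem~\ref{thm:main} depends on the limit of the process. It would be useful to bound it in terms of the initial data in the cases not covered by Theorem~\ref{thm:explicit}.

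\end{document}
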